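\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\row}{row}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\uX}{\underline{X}}

\title{Reverse Hypercontractivity without Full Support:\\
Polynomial Hitting for Any Number of Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cP$ and $\cQ$ be probability distributions over $\Omega^\ell$, where
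$\Omega$ is finite. Each of them generates correlated random vectors
$\uX^{(1)},\dots,\uX^{(\ell)}\in\Omega^n$ with independent coordinates.
We study the following question.
\begin{itemize}
\item Is there a constant $C$ such that, for all $n$ and all
$f^{(1)},\dots,f^{(\ell)}:\Omega^n\to[0,1]$,
\[
\EE_{\cP}\Big[\prod_{j=1}^\ell f^{(j)}(\uX^{(j)})\Big]\ \ge\
\EE_{\cQ}\Big[\prod_{j=1}^\ell f^{(j)}(\uX^{(j)})\Big]^{C}\ ?
\]
\end{itemize}
When the steps of $\cQ$ are independent, the answer is given by reverse
hypercontractivity. When they are equal, this is the polynomial same-set
hitting problem of H\k{a}z\l{}a, Holenstein and Mossel.

We answer the question for every $\ell$ and every $\cQ$ with correlation
$\rho(\cQ)<1$. The inequality holds if and only if $\cP$ has the same marginals
as $\cQ$ and its support contains that of $\cQ$. We also replace the triply
exponential same-set hitting bound by a polynomial one for broad classes of
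distributions, including all exchangeable distributions with connected support
and positive diagonal. The proof is algebraic, and works over a field whose
characteristic depends on the measure of the sets.
\end{abstract}

\section{Introduction}

\subsection{Setup and domination}

Fix a finite set $\Omega$ and $\ell\ge2$. An \emph{$\ell$-step distribution} is
a probability distribution $\cP$ over $\Omega^\ell$. It defines a random
$\ell\times n$ array with independent columns of law $\cP$, whose rows we call
$\uX^{(1)},\dots,\uX^{(\ell)}$. We are interested in the probability that every
row lands in a prescribed set, and in how this probability depends on $\cP$.

\begin{definition}
We say that \emph{$\cP$ dominates $\cQ$}, and write $\cP\succeq\cQ$, if there
is $C\ge1$ such that for all $n$ and all
$f^{(1)},\dots,f^{(\ell)}:\Omega^n\to[0,1]$,
\begin{equation}\label{eq:dom}
\EE_{\cP}\Big[\prod_{j=1}^\ell f^{(j)}(\uX^{(j)})\Big]\ \ge\
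\EE_{\cQ}\Big[\prod_{j=1}^\ell f^{(j)}(\uX^{(j)})\Big]^{C}.
\end{equation}
\end{definition}

If $\cP\ne\cQ$, the measures $\cP^n$ and $\cQ^n$ become singular as $n$ grows,
so nothing like \eqref{eq:dom} holds for general events. The inequality relies
on each function seeing only one row.

\subsection{Set hitting and same-set hitting}

Two special cases have been studied.

Suppose first that $\cQ$ is the product of the marginals of $\cP$. Then
\eqref{eq:dom} says that $\cP$ is \emph{polynomially set hitting}. By the
reverse hypercontractive inequalities of Mossel, Oleszkiewicz and Sen
\cite{MOS13}, this happens exactly when $\cP$ has full support on the product
of the supports of its marginals. A single forbidden tuple destroys the
property.

Suppose next that all marginals of $\cP$ equal $\pi$, and that $\cQ$ is the law
$\Delta_\pi$ of $(X,\dots,X)$ with $X\sim\pi$. Then \eqref{eq:dom} implies that
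$\cP$ is \emph{polynomially same-set hitting}: there is $C'$ such that
\[
\EE_\cP\Big[\prod_{j=1}^\ell f(\uX^{(j)})\Big]\ \ge\ \mu^{C'}
\qquad\text{for all } f:\Omega^n\to[0,1] \text{ with mean } \mu .
\]
A necessary condition is $\alpha(\cP):=\min_{a}\cP(a,\dots,a)>0$.
H\k{a}z\l{}a, Holenstein and Mossel \cite{HHM18} showed that if $\alpha(\cP)>0$
and the correlation $\rho(\cP)$ is less than $1$, then for small $\mu$ the left
side is at least $1/\exp(\exp(\exp(\mu^{-D})))$. They raised the question of
polynomial bounds, and obtained one for symmetric two-step distributions.

\subsection{Basic example}\label{sec:example}

Let $\cQ$ be uniform over the ten strings in $\{0,1\}^4$ of weight two or
three, and let
\[
\cP=\tfrac12\,\cQ+\tfrac15\,\delta_{0000}+\tfrac3{10}\,\delta_{1111}.
\]
Under both laws each bit is $1$ with probability $3/5$. Neither law is set
hitting, since both forbid the strings of weight one. Suppose, however, that
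four sets are hit with probability $\mu$ under $\cQ^n$. All the witnesses for
this are quadruples of vectors with no common zero. Must the four sets also
contain quadruples with about $n/5$ common zeros, and still no column of weight
one? We show that they do, once $n$ is a large enough multiple of
$\log(2/\mu)$. In fact, for every $n$ they are hit with probability at least
$\mu^C$ under $\cP^n$.

\subsection{Our results}

\subsubsection{Domination for bounded correlation}

\begin{theorem}[cf.~Theorem \ref{thm:main}]\label{thm:intro-main}
Let $\rho(\cQ)<1$. Then $\cP\succeq\cQ$ if and only if $\cP$ and $\cQ$ have the
same marginals and $\supp\cQ\subseteq\supp\cP$.
\end{theorem}

The set hitting theorem of \cite{MOS13} is the case $\rho(\cQ)=0$. Whether
$\rho<1$ depends only on the support. So, for such distributions, the hitting
probability of \emph{every} tuple of sets is determined by the support and the
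marginals, up to a bounded power. No assumption is made on the influences or
the Fourier coefficients of the sets.

\subsubsection{Polynomial same-set hitting}

Call a subset of $\Omega^\ell$ \emph{connected} if any two of its tuples are
joined by a path inside it that changes one entry at a time.

\begin{theorem}[cf.~Theorem \ref{thm:same}]\label{thm:intro-same}
Let $\cP$ have equal marginals. Suppose its support is connected and invariant
under a transitive group of permutations of the steps. Then $\cP$ is
polynomially same-set hitting if and only if $\alpha(\cP)>0$.
\end{theorem}

Theorem \ref{thm:same} also has a version without symmetry. We do not prove
polynomial same-set hitting for all distributions with $\alpha>0$ and $\rho<1$.
Section \ref{sec:open} describes the remaining case.

\subsubsection{Distributed hypothesis testing}

Suppose $\ell$ terminals each see one row and may send $o(n)$ bits. They want
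to decide whether the columns have law $\cQ$ or law $\cW$. Shalaby and
Papamarcou \cite{SP92} found the best error exponent under the assumption that
$\cW$ has full support. Corollary \ref{cor:testing} gives the same exponent
when $\rho(\cQ)<1$ and $\supp\cQ\subseteq\supp\cW$.

\subsection{Other related work}

Frankl and R\"odl \cite{FR87} showed that exponentially dense families realize
every intersection pattern all of whose parts have linear size; see also
\cite{KL16}. Theorem \ref{thm:intro-main} is a product-measure version in which
some of the parts are required to be empty.

The best known pattern with empty parts is the sunflower, whose columns are the
strings in $\{0,1\}^\ell$ of weight $0$, $1$ or $\ell$. Erd\H{o}s and
Szemer\'edi conjectured that sunflower-free families are exponentially small.
For $\ell=3$ this follows from the polynomial method \cite{CLP17,EG17,NS17}.
Buci\'c, He and Lee \cite{BHL26} recently proved it for all $\ell$; see also
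\cite{SF26}. Their theorem is the closest predecessor of our algebraic step. It
is the existence statement for the simplest case of Proposition
\ref{prop:move}, and we claim no credit for that case.

Bhangale, Khot, Liu and Minzer \cite{BKLM26} proved same-set hitting for
three-step distributions with positive diagonal and no embedding into
$\mathbb{Z}$. Costa \cite{Cos26} removed the embedding assumption. Building on
work of Braverman and Minzer, he compares different column laws by analytic
continuation inside a fixed support, and then uses triangle removal to exclude
zeros. These results allow $\rho=1$, but they do not give polynomial bounds.

\subsection{Proof ideas: repairing one row at a time}

If $\rho(\cQ)<1$, then each row can change some of its entries, with the other
rows fixed, without creating a forbidden column. We use these entries as a
reservoir. To replace a column $u$ by a column $v$, each row changes its own
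entry and compensates somewhere in its reservoir. The other rows need not know
where. This freedom allows us to certify that a row can make the change by a
polynomial of very low degree. The product of the $\ell$ certificates still has
low degree, which forces a change that all rows can make together.

We use three familiar tools. The dimension count is of the kind used by Croot,
Lev and Pach \cite{CLP17} and by Ellenberg and Gijswijt \cite{EG17}. The number
of changes is fixed exactly by a mod $p$ argument of Frankl--Wilson type
\cite{FW81}, in the form known as Heged\H{u}s's lemma \cite{Heg10}. We pass from
existence to counting by averaging over random embeddings, following Varnavides
\cite{Var59}.

\subsection{Outline of the paper}

Section \ref{sec:notation} fixes notation, Section \ref{sec:results} states the
results in full, and Section \ref{sec:sketch} sketches the proof. Section
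\ref{sec:move} shows that one elementary change of the column law gives
domination. Sections \ref{sec:main}, \ref{sec:same} and \ref{sec:testing}
deduce the three results from this.

\section{Notation and Preliminaries}\label{sec:notation}

\subsection{Notation}

Elements $x=(x^{(1)},\dots,x^{(\ell)})$ of $\Omega^\ell$ are \emph{tuples}, and
$\delta_x$ is the unit mass at $x$. The constant tuple $(a,\dots,a)$ is written
$\overline a$. A \emph{rectangle} is a set
$R=S^{(1)}\times\dots\times S^{(\ell)}$ with $S^{(j)}\subseteq\Omega^n$. We
write $\cP^n(R)$ for the probability under $\cP$ that $\uX^{(j)}\in S^{(j)}$
for all $j$.

Two distributions have the \emph{same marginals} if their $j$-th marginals
agree for each $j$. One distribution has \emph{equal marginals} if its $\ell$
marginals coincide. In that case we denote the marginal by $\pi$ and assume
$\supp\pi=\Omega$.

\subsection{Correlation}

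Let $\rho_j(\cQ)$ be the largest correlation coefficient, under $\cQ$, between
a function of $X^{(j)}$ and a function of the other $\ell-1$ entries. It is $0$
if either side is deterministic. As in \cite{HHM18}, put
$\rho(\cQ)=\max_j\rho_j(\cQ)$.

For $\Sigma\subseteq\Omega^\ell$, let $\Gamma_j(\Sigma)$ be the graph on
$\{x^{(j)}:x\in\Sigma\}$ that joins $x^{(j)}$ to $y^{(j)}$ whenever
$x,y\in\Sigma$ agree outside step $j$.

\begin{lemma}\label{lem:rho}
We have $\rho_j(\cQ)<1$ if and only if $\Gamma_j(\supp\cQ)$ is connected.
\end{lemma}

\begin{proof}
The space is finite, so $\rho_j(\cQ)=1$ exactly when some non-constant function
of $X^{(j)}$ is almost surely a function of the other entries. A function of
$X^{(j)}$ is determined by the other entries exactly when it is constant on
each component of $\Gamma_j(\supp\cQ)$.
\end{proof}

\subsection{Domination}

The relation $\succeq$ is reflexive and transitive. It is enough to check it on
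rectangles, and up to a constant factor.

\begin{lemma}\label{lem:rect}
Suppose $c>0$ and $C\ge1$ satisfy $\cP^n(R)\ge c\,\cQ^n(R)^C$ for all $n$ and
all rectangles $R$. Then \eqref{eq:dom} holds with the same $C$.
\end{lemma}

\begin{proof}
Applying the assumption to the sets $(S^{(j)})^t\subseteq\Omega^{nt}$ gives
$\cP^n(R)^t\ge c\,\cQ^n(R)^{Ct}$. Letting $t\to\infty$, we get
$\cP^n(R)\ge\cQ^n(R)^C$.

Given functions $f^{(j)}$, choose independent uniform $t_j\in[0,1]$, and let
$R$ be the rectangle with sides $\{f^{(j)}>t_j\}$. The two expectations in
\eqref{eq:dom} are $\EE[\cP^n(R)]$ and $\EE[\cQ^n(R)]$, so \eqref{eq:dom}
follows from Jensen's inequality.
\end{proof}

\section{Our Results}\label{sec:results}

\subsection{Domination for bounded correlation}

We can allow one step to have correlation $1$.

\begin{theorem}\label{thm:main}
Let $\cP$ and $\cQ$ be distributions over $\Omega^\ell$, and suppose that
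$\rho_j(\cQ)<1$ for all but at most one $j\in[\ell]$. Then $\cP\succeq\cQ$ if
and only if $\cP$ and $\cQ$ have the same marginals and
$\supp\cQ\subseteq\supp\cP$.
\end{theorem}

\subsection{Polynomial same-set hitting}

Let $G_j(\cP)$ be the directed graph on $\Omega$ with an edge $a\to b$ if
replacing the $j$-th entry of $\overline a$ by $b$ gives a tuple in $\supp\cP$.

\begin{theorem}\label{thm:same}
Let $\cP$ have equal marginals $\pi$ and $\alpha(\cP)>0$. Assume one of the
following.
\begin{enumerate}
\item[(a)] There is a set $\Sigma\subseteq\supp\cP$ that contains the constant
tuples and is invariant under a transitive group of permutations of the steps.
All the graphs $\Gamma_j(\Sigma)$ are connected, and every tuple of $\Sigma$
can be made constant by changing one entry at a time inside $\Sigma$.
\item[(b)] The pairs $\{a,b\}$ for which $b$ is reachable from $a$ in each of
$G_1(\cP),\dots,G_\ell(\cP)$ form a connected graph on $\Omega$.
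\end{enumerate}
Then $\cP\succeq\Delta_\pi$. In particular, $\cP$ is polynomially same-set
hitting.
\end{theorem}

If $\Sigma$ is connected, then so is every $\Gamma_j(\Sigma)$. Hence (a) gives
the ``if'' part of Theorem \ref{thm:intro-same}. For the ``only if'' part, take
$n=1$ and let $f$ be the indicator of one letter.

Neither (a) nor (b) restricts the rest of the support. For example, fix an
oriented spanning tree on $\Omega$. Condition (b) holds as soon as the support
contains the $\ell(|\Omega|-1)$ nearly constant tuples that put this tree into
each $G_j(\cP)$.

\subsection{Distributed hypothesis testing}

Let $D(\cdot\|\cdot)$ denote relative entropy.

\begin{corollary}\label{cor:testing}
Let $\rho(\cQ)<1$ and $\supp\cQ\subseteq\supp\cW$. Let $D^*$ be the minimum of
$D(\cP\|\cW)$ over all $\cP$ with the same marginals as $\cQ$. If $A_n$ is a
union of $e^{o(n)}$ rectangles and $\cQ^n(A_n)\ge e^{-o(n)}$, then
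$\cW^n(A_n)\ge e^{-n(D^*+o(1))}$.
\end{corollary}

The acceptance region of a protocol with $o(n)$ bits of communication is such a
union. By Sanov's theorem, the exponent $D^*$ is attained when each terminal
just checks the empirical distribution of its own row.

\subsection{Assumptions of the theorems}\label{sec:necessary}

\subsubsection{Same marginals: necessary}

Suppose the $j$-th marginals of $\cP$ and $\cQ$ differ. Let $S^{(j)}$ consist
of the vectors whose empirical distribution is close to the $j$-th marginal of
$\cQ$, and let the other sides of $R$ be $\Omega^n$. Then $\cQ^n(R)\to1$ while
$\cP^n(R)\to0$.

\subsubsection{Inclusion of supports: necessary}

If $\cQ(x)>0=\cP(x)$, take $n=1$ and $R=\{x\}$. Together, these two examples
prove the ``only if'' part of Theorem \ref{thm:main}.

\section{Proof Sketch}\label{sec:sketch}

We pass from $\cQ$ to $\cP$ by a bounded number of small changes, which we call
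moves. Here we describe the simplest move. Let $\Omega=\{0,1\}$, and suppose
$\cQ$ gives positive mass to $\overline0$ and $\overline1$. The move turns one
column $\overline 1$ into $\overline 0$. To preserve the marginals, each row
then writes a $1$ into its own column $\overline 0$.

\subsection{Step 1: a gadget of small rank}

A block consists of one column $\overline 1$ and $\ell$ groups of $r$ columns
$\overline0$, in any order. Group $j$ is the reservoir of row $j$. Cyclically
permuting the column $\overline 1$ with group $j$ splits the orderings into
orbits of size $r+1$. The orbit sums span a subspace of relative dimension
$1/(r+1)$. Modulo this subspace, each ordering is a linear combination of
orderings in which the $1$ of row $j$ has gone into the reservoir.

\subsection{Step 2: multiplying certificates}

Take $m=2p-1$ blocks, with $p$ prime, and a set $B$ of sequences of orderings
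with density at least $\ell2^{-p}$. A dimension count over $\F_p$ gives a point
of $B$ and polynomials $F_1,\dots,F_\ell$ on $\{0,1\}^m$ of degree less than
$p/\ell$, all nonzero at the origin. If $F_j(z)\ne0$, then row $j$ can make its
change in exactly the blocks marked by $z$ and remain in $B$. The product of
the $F_j$ has degree less than $p$, so it is nonzero at some $z$ of weight
exactly $p$.

\subsection{Step 3: from existence to counting}

Given a rectangle with $\cQ^n(R)=\mu$, choose $p$ of order $\log(2/\mu)$ and
embed the $m$ blocks at random into the $n$ coordinates. Step 2 applies with
probability at least $\mu/2$. The number of its possible outcomes is polynomial
in $1/\mu$. Since the weight of $z$ is known exactly, all the outcomes give
arrays with the same product law. A union bound finishes the argument.

\subsection{Isolated constant tuples: open question}\label{sec:open}

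Starting from $\Delta_\pi$, every nontrivial move creates nearly constant
tuples. If $\supp\cP$ contains none, the argument cannot begin, even when
$\rho(\cP)<1$. An example is the uniform distribution on the strings in
$\{0,1\}^{11}$ of weight $0$, $4$, $5$ or $11$. It is same-set hitting by
\cite{HHM18}, and we do not know whether the bound is polynomial.

We know no pair $\cP,\cQ$ that satisfies the conditions of Section
\ref{sec:necessary} and violates \eqref{eq:dom}. A proof that there is none
would give exponential bounds for subsets of $\F_p^n$ without $k$-term
progressions, for all $k\le p$.

\section{Proof for a Single Move}\label{sec:move}

\subsection{Moves}

\begin{definition}
A \emph{chain in step $j$ from $a$ to $b$} consists of letters
$a=a_0,a_1,\dots,a_D=b$, where $D\ge0$, and tuples $q_1,\dots,q_D$ with
$q_h^{(j)}=a_h$. Let $q_h'$ be $q_h$ with its $j$-th entry replaced by
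$a_{h-1}$. The \emph{flow} of the chain is the signed measure
$\sum_{h=1}^D(\delta_{q_h'}-\delta_{q_h})$.
\end{definition}

The $j$-th marginal of the flow is $\delta_a-\delta_b$, and its other marginals
are zero. Concatenating two chains adds their flows. The tuples
$q_D',\dots,q_1'$ form the \emph{reverse} chain, from $b$ to $a$, which has the
opposite flow.

\begin{definition}
A \emph{move} from a tuple $u$ to a tuple $v$ consists of a chain in step $j$
from $u^{(j)}$ to $v^{(j)}$ for each $j\in[\ell]$. Denote the letters and
tuples of the $j$-th chain by $a_{j,h}$ and $q_{j,h}$. The \emph{base} of the
move is the set consisting of $u$ and all the $q_{j,h}$. Its
\emph{displacement} is
\[
\lambda=\delta_v-\delta_u+\sum_{j,h}\big(\delta_{q'_{j,h}}-\delta_{q_{j,h}}\big).
\]
\end{definition}

All marginals of $\lambda$ vanish, and $\lambda$ is nonnegative outside the
base. The rest of this section proves the following.

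\begin{proposition}\label{prop:move}
For every move, with displacement $\lambda$, there is an integer $N\ge1$ with
the following property. If $\cQ$ gives mass at least $\beta>0$ to each tuple of
the base, and $0<s\le\beta/(2N)$, then $\cQ+s\lambda$ is a distribution and
$\cQ+s\lambda\succeq\cQ$.
\end{proposition}

Fix the move. We can lengthen its $j$-th chain by repeating the first letter
$u^{(j)}$ and using the tuple $u$ for the new link. This changes neither the
base nor $\lambda$. So we assume that all chains have the same length $D\ge1$.

\subsection{The gadget}

Let $r=8^\ell D$. We take a set of distinct \emph{tokens}, each labeled by a
tuple. There is one token $t_0$ with label $u$. For each $j\in[\ell]$ and
$h\in[D]$ there is a set $T_{j,h}$ of $r^h$ tokens with label $q_{j,h}$. These
sets are pairwise disjoint and do not contain $t_0$. Put $T_{j,0}=\{t_0\}$ for
every $j$. Then, for $0\le h\le D$, the labels of the tokens in $T_{j,h}$ have
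$j$-th entry $a_{j,h}$.

Let $N$ be the number of tokens. An \emph{arrangement} is a bijection $y$ from
the set of \emph{positions} $[N]$ to the tokens. Let $\cY$ be the set of all
arrangements. The labels of $y(1),\dots,y(N)$ are the columns of an
$\ell\times N$ array, whose $j$-th row we denote by $\row_j(y)$. The empirical
distribution $\nu$ of these columns is the same for all $y$, and it is
supported on the base.

\begin{definition}
An arrangement $y'$ is a \emph{$j$-repair} of $y$ if $\row_j(y')$ is obtained
from $\row_j(y)$ as follows. The entry at position $y^{-1}(t_0)$ is set to
$v^{(j)}$. For each $h\in[D]$, the entry at one position of $y^{-1}(T_{j,h})$
is set to $a_{j,h-1}$.
\end{definition}

\begin{lemma}\label{lem:mix}
Let $y_j$ be a $j$-repair of $y$ for each $j\in[\ell]$. Then the columns of the
array with rows $\row_1(y_1),\dots,\row_\ell(y_\ell)$ have empirical
distribution $\nu+\lambda/N$.
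\end{lemma}

\begin{proof}
Compare this array with the array of $y$. At position $y^{-1}(t_0)$ the column
$u$ becomes $v$. For $h\ge1$ the sets $y^{-1}(T_{j,h})$ are disjoint, and only
row $j$ changes on $y^{-1}(T_{j,h})$. There, one column $q_{j,h}$ becomes
$q'_{j,h}$.
\end{proof}

Let $e_y$, $y\in\cY$, be the standard basis of $\F^{\cY}$.

\begin{lemma}\label{lem:gadget}
For every field $\F$ and every $j\in[\ell]$ there is a subspace
$W_j\subseteq\F^{\cY}$ of dimension at most $8^{-\ell}|\cY|$ with the following
property. For every $y\in\cY$ there is a vector $\varphi_j(y)$, supported on
$j$-repairs of $y$, such that $e_y-\varphi_j(y)\in W_j$.
\end{lemma}

\begin{proof}
For $h\in[D]$ and $t\in T_{j,h-1}$, fix a permutation $\gamma_t$ of the tokens
that is a single cycle on $\{t\}\cup T_{j,h}$ and fixes all other tokens. It
acts on $\cY$ by $y\mapsto\gamma_t\circ y$, and all its orbits have size
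$r^h+1$. Let $W_j$ be spanned by the indicator vectors of these orbits, over
all $h$ and $t$. Then
\[
\dim W_j\ \le\ \sum_{h=1}^D r^{h-1}\,\frac{|\cY|}{r^h+1}
\ \le\ \frac Dr\,|\cY|\ =\ 8^{-\ell}|\cY| .
\]

Fix $y$, and let $k_0=y^{-1}(t_0)$. We rewrite $e_y$ modulo $W_j$ in $D$
rounds. Before round $h$, every arrangement $y'$ in the current expression has
a token $t=y'(k_0)\in T_{j,h-1}$ at position $k_0$. In round $h$ we replace
each such term using
\[
e_{y'}\ \equiv\ -\sum_{g=1}^{r^h}e_{\gamma_t^g\circ y'}\pmod{W_j}.
\]
Earlier rounds did not move the tokens of $T_{j,h}$, so in $y'$ they still
occupy the positions $y^{-1}(T_{j,h})$. In $\gamma_t^g\circ y'$, position $k_0$
holds a token of $T_{j,h}$. One position of $y^{-1}(T_{j,h})$ holds $t$, whose
label has $j$-th entry $a_{j,h-1}$. The other positions of $y^{-1}(T_{j,h})$
hold tokens of $T_{j,h}$, and nothing else has changed. Later rounds do not
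touch $y^{-1}(T_{j,h})$.

After round $D$, the label at $k_0$ has $j$-th entry $a_{j,D}=v^{(j)}$. So
every arrangement in the final expression is a $j$-repair of $y$. Let
$\varphi_j(y)$ be this expression.
\end{proof}

\subsection{Finding a configuration}

Let $p$ be a prime and $m=2p-1$. We write elements of $\cY^m$ as
$Y=(Y(1),\dots,Y(m))$.

\begin{definition}
A \emph{configuration} is a sequence $Y_1,\dots,Y_\ell\in\cY^m$ for which there
are $Y\in\cY^m$ and $Z\subseteq[m]$ with $|Z|=p$ such that, for every $j$:
\begin{itemize}
\item $Y_j(b)$ is a $j$-repair of $Y(b)$ for $b\in Z$;
\item $Y_j(b)=Y(b)$ for $b\notin Z$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:config}
If $B\subseteq\cY^m$ has density at least $\ell\,2^{-p}$, then there is a
configuration with $Y_1,\dots,Y_\ell\in B$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:gadget} with $\F=\F_p$. Identify $\F^{\cY^m}$ with
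$(\F^{\cY})^{\otimes m}$, and use the pairing
$\langle f,g\rangle=\sum_Yf(Y)g(Y)$. Let $d=\lceil p/\ell\rceil$. Let $U_j$ be
the span of the tensors $w_1\otimes\dots\otimes w_m$ that have at least $d$
factors in $W_j$. Then
\[
\dim U_j\ \le\ \binom md 8^{-\ell d}\,|\cY|^m\ \le\ 2^{2p-1}\,8^{-p}\,|\cY|^m
\ <\ |B|/\ell .
\]
The functions that are supported on $B$ and orthogonal to $U_j$ form a space of
dimension at least $|B|-\dim U_j$. Hence they have at most $\dim U_j$ common
zeros in $B$. Summing over $j$, we find a point $Y\in B$ and functions
$f_1,\dots,f_\ell$ supported on $B$ such that $f_j\perp U_j$ and $f_j(Y)\ne0$.

Put $w_{j,b}=e_{Y(b)}-\varphi_j(Y(b))\in W_j$, and define polynomials in
$z_1,\dots,z_m$ by
\[
F_j(z)=\Big\langle f_j,\ \bigotimes_{b=1}^m\big(e_{Y(b)}-z_b\,w_{j,b}\big)\Big\rangle .
\]
The coefficient of a monomial of degree at least $d$ is the pairing of $f_j$
with an element of $U_j$, so it is zero. Thus $\deg F_j\le d-1<p/\ell$, and the
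product of all the $F_j$ has degree at most $p-1$. Also $F_j(0)=f_j(Y)\ne0$.

Now consider
\[
H(z)=\Big(1-(z_1+\dots+z_m)^{p-1}\Big)\prod_{j=1}^\ell F_j(z).
\]
Its degree is at most $2p-2<m$, so each of its monomials misses a variable.
Therefore
\[
\sum_{z\in\{0,1\}^m}(-1)^{|z|}H(z)=0 .
\]
Since $H(0)\ne0$, there is a nonempty set $Z\subseteq[m]$ whose indicator
vector $z$ satisfies $H(z)\ne0$. The first factor of $H$ shows that $p$ divides
$|Z|$, and hence $|Z|=p$. For every $j$ we have $F_j(z)\ne0$. This number is
the pairing of $f_j$ with the tensor whose $b$-th factor is $\varphi_j(Y(b))$
for $b\in Z$ and $e_{Y(b)}$ for $b\notin Z$. So the support of that tensor
contains a point $Y_j\in B$. These points form a configuration.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Proposition \ref{prop:move}]
Take $N$ to be the number of tokens. Let $R=S^{(1)}\times\dots\times S^{(\ell)}$
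be a rectangle with $\mu=\cQ^n(R)>0$, and put $L=\lceil\log_2(2\ell/\mu)\rceil$.
By Bertrand's postulate there is a prime $p$ with $L\le p\le2L$. With $m=2p-1$
we have
\[
\ell\,2^{-p}\le\mu/2\qquad\text{and}\qquad m\le4\log_2(4\ell/\mu).
\]
Set $\theta=sNm/p$, so that $\theta<2sN\le\beta$. Since $\nu$ is supported on
the base, we can write $\cQ=\theta\nu+(1-\theta)\cQ'$ for some distribution
$\cQ'$.

We define a random map $E$ from $\cY^m$ to $\ell\times n$ arrays. Treat the
coordinates $i\in[n]$ independently.
\begin{itemize}
\item With probability $\theta$, choose $(b,k)\in[m]\times[N]$ uniformly. For
every $Y$, let column $i$ of $E(Y)$ be the label of the token at position $k$
of $Y(b)$.
\item Otherwise, sample a tuple from $\cQ'$, and let it be column $i$ of $E(Y)$
for every $Y$.
\end{itemize}
For each fixed $Y$, the array $E(Y)$ has law $\cQ^n$. So the random set
$B=\{Y:E(Y)\in R\}$ has expected density $\mu$. With probability at least
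$\mu/2$ its density is at least $\mu/2$, and then it contains a configuration
by Lemma \ref{lem:config}.

Now fix a configuration $Y_1,\dots,Y_\ell$, not depending on $E$. Form the array
whose $j$-th row is the $j$-th row of $E(Y_j)$. Its columns are independent. By
Lemma \ref{lem:mix}, applied in the $p$ blocks of $Z$, each column has law
\[
\theta\Big(\nu+\frac pm\cdot\frac\lambda N\Big)+(1-\theta)\cQ'\ =\ \cQ+s\lambda .
\]
In particular, $\cQ+s\lambda$ is a distribution. If all the $Y_j$ lie in $B$,
then the $j$-th row of this array lies in $S^{(j)}$ for each $j$. Hence
\[
\Pr[\,Y_1,\dots,Y_\ell\in B\,]\ \le\ (\cQ+s\lambda)^n(R).
\]
There are at most $(N!)^{\ell m}$ configurations, so the union bound gives
\[
(\cQ+s\lambda)^n(R)\ \ge\ \frac\mu2\,(N!)^{-\ell m}
\ \ge\ \frac\mu2\Big(\frac{\mu}{4\ell}\Big)^{4\ell\log_2(N!)} .
\]
By Lemma \ref{lem:rect}, $\cQ+s\lambda\succeq\cQ$, with exponent
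$1+4\ell\log_2(N!)$.
\end{proof}

\section{Proof for Bounded Correlation}\label{sec:main}

\subsection{Combining moves}

\begin{lemma}\label{lem:combine}
Let $\supp\cQ\subseteq\supp\cP$. Suppose $\cP-\cQ=\sum_{k=1}^Kc_k\lambda_k$,
where $c_k>0$ and each $\lambda_k$ is the displacement of a move with base in
$\supp\cQ$. Then $\cP\succeq\cQ$.
\end{lemma}

\begin{proof}
Let $2\beta>0$ be the least mass that $\cP$ or $\cQ$ gives to a tuple of
$\supp\cQ$, and let $M$ be a large integer. Starting from $\cQ$, add
$(c_1/M)\lambda_1,\dots,(c_K/M)\lambda_K$ in turn, and repeat this for $M$
rounds. We end at $\cP$.

After each round, the current measure is a convex combination of $\cQ$ and
$\cP$. Within a round, its masses change by $O(1/M)$. So, for large $M$, every
intermediate measure has mass at least $\beta$ on each tuple of $\supp\cQ$, and
every $c_k/M$ is small enough for Proposition \ref{prop:move}. Each intermediate
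measure is then a distribution that dominates the previous one. The lemma
follows by transitivity.
\end{proof}

\subsection{Decomposition into moves}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two conditions are necessary by Section \ref{sec:necessary}. Assume that
they hold, and put $\Sigma=\supp\cQ$. After renumbering the steps,
$\Gamma_j(\Sigma)$ is connected for all $j\ge2$, by Lemma \ref{lem:rho}.

For $j\ge2$, fix a vertex $r_j$ of $\Gamma_j(\Sigma)$. For every vertex $a$, a
path in this graph gives a chain in step $j$ from $r_j$ to $a$ whose tuples
$q_h$ and $q'_h$ all lie in $\Sigma$. Fix one such chain, and call its flow
$\sigma_j(a)$. Also, for every letter $a$ that occurs as a first entry in
$\Sigma$, fix a tuple $o_a\in\Sigma$ with first entry $a$.

Let $x\in\supp\cP$. Since the marginals agree, each $x^{(j)}$ occurs as a
$j$-th entry in $\Sigma$. Write $o=o_{x^{(1)}}$, and define a move from $o$ to
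$x$ as follows. In step $1$ use the empty chain. In step $j\ge2$ go from
$o^{(j)}$ to $r_j$ by a reversed fixed chain, and then from $r_j$ to $x^{(j)}$
by a fixed chain. The base of this move lies in $\Sigma$, and its displacement
is
\[
\lambda_x=\delta_x-\delta_{o}+\sum_{j=2}^\ell
\big(\sigma_j(x^{(j)})-\sigma_j(o^{(j)})\big).
\]
If $x\in\Sigma$, reversing all the chains gives a move from $x$ to $o$, with
base in $\Sigma$ and displacement $-\lambda_x$.

Each term of $\lambda_x-\delta_x$ depends on only one entry of $x$. So it has
the same average under $\cP$ and under $\cQ$, and
\[
\sum_{x\in\supp\cP}\big(\cP(x)-\cQ(x)\big)\lambda_x
=\sum_{x\in\supp\cP}\big(\cP(x)-\cQ(x)\big)\delta_x=\cP-\cQ .
\]
A coefficient $\cP(x)-\cQ(x)$ can be negative only if $x\in\Sigma$, and in that
case we use the reversed move. Lemma \ref{lem:combine} now gives
$\cP\succeq\cQ$.
\end{proof}

\section{Proof for Same-Set Hitting}\label{sec:same}

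\begin{proof}[Proof of Theorem \ref{thm:same}]
Call a distribution $\cQ$ \emph{admissible} if all its marginals equal $\pi$,
its support contains the constant tuples and lies in $\supp\cP$, and
$\cQ\succeq\Delta_\pi$. The distribution $\Delta_\pi$ is admissible. It is
enough to find an admissible $\cQ$ for which all the graphs
$\Gamma_j(\supp\cQ)$ are connected. Indeed, Lemma \ref{lem:rho} and Theorem
\ref{thm:main} then give $\cP\succeq\cQ\succeq\Delta_\pi$. So, for $f$ with
mean $\mu$,
\[
\EE_\cP\Big[\prod_{j=1}^\ell f(\uX^{(j)})\Big]\ \ge\
\EE\big[f(\uX^{(1)})^\ell\big]^C\ \ge\ \mu^{\ell C}.
\]

We enlarge the support by the following rule. Let $\cQ$ be admissible. Take a
move with base in $\supp\cQ$, such that $v$ and all the $q'_{j,h}$ lie in
$\supp\cP$. By Proposition \ref{prop:move}, $\cQ+s\lambda$ is admissible for
small $s>0$. Its support contains $\supp\cQ$. It also contains every
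$q'_{j,h}$, because the negative terms of $\lambda$ lie in $\supp\cQ$.

\medskip\noindent\emph{Case (a).}
Let $\Sigma_t$ be the set of tuples that can be made constant by at most $t$
changes inside $\Sigma$. It is invariant under the group. We show by induction
on $t$ that some admissible $\cQ$ has $\Sigma_t\subseteq\supp\cQ$. For $t=0$
take $\Delta_\pi$.

Let $\cQ$ be admissible with $\Sigma_t\subseteq\supp\cQ$, and let
$q'\in\Sigma_{t+1}\setminus\Sigma_t$. Then $q'$ arises from some
$q\in\Sigma_t$ by changing the entry in one step $j_0$ from $a$ to $b$. For
each $j$, choose an element of the group that takes step $j_0$ to step $j$,
using the identity for $j=j_0$. Let $q_j\in\Sigma_t$ and $q'_j\in\Sigma$ be the
images of $q$ and $q'$. Then $q_j$ has $j$-th entry $a$, and replacing this
entry by $b$ gives $q'_j$. So $q_j$ defines a chain of length one in step $j$
from $b$ to $a$. These chains form a move from $\overline b$ to $\overline a$
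with base in $\Sigma_t$, and the rule adds $q'$ to the support. Doing this for
each $q'$ in turn completes the induction.

For large $t$ we have $\Sigma_t=\Sigma$, and then all the graphs
$\Gamma_j(\supp\cQ)$ are connected.

\medskip\noindent\emph{Case (b).}
Suppose $b$ is reachable from $a$ in every $G_j(\cP)$. A directed path
$a=a_D\to a_{D-1}\to\dots\to a_0=b$ in $G_j(\cP)$ gives a chain in step $j$
from $b$ to $a$, with $q_h=\overline{a_h}$ and $q'_h\in\supp\cP$. These chains
form a move from $\overline b$ to $\overline a$ whose base consists of constant
tuples. After we apply the rule, $a$ and $b$ lie in one component of
$\Gamma_j(\supp\cQ)$ for every $j$. Once this is done for all such pairs, the
assumption in (b) shows that all these graphs are connected.
\end{proof}

\section{Proof for Distributed Testing}\label{sec:testing}

\begin{proof}[Proof of Corollary \ref{cor:testing}]
One of the rectangles $R_n\subseteq A_n$ satisfies $\cQ^n(R_n)\ge e^{-o(n)}$.
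Let $\cP^*$ attain $D^*$. Fix $\varepsilon\in(0,1)$, and put
$\cP=(1-\varepsilon)\cP^*+\varepsilon\cQ$. Then $\cP$ has the same marginals as
$\cQ$, and $\supp\cQ\subseteq\supp\cP\subseteq\supp\cW$. Theorem
\ref{thm:main} gives $\cP^n(R_n)\ge e^{-o(n)}$.

By Hoeffding's inequality, the arrays on which the ratio $\cP^n/\cW^n$ exceeds
$e^{n(D(\cP\|\cW)+\varepsilon)}$ have exponentially small probability under
$\cP^n$. Removing them from $R_n$, we obtain
\[
\cW^n(A_n)\ \ge\ \cW^n(R_n)\ \ge\ e^{-n(D(\cP\|\cW)+\varepsilon)-o(n)} .
\]
Finally, $D(\cP\|\cW)\to D^*$ as $\varepsilon\to0$.
\end{proof}

\end{document}
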